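\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}

\title{The admissibility problem for separable preferences is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of attributes is separable for a preference order if the ranking of its
outcomes does not depend on the remaining attributes. The family of all
separable sets is the character of the order. The admissibility problem, posed
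by Hodge and TerHaar in 2008, asks which families are characters of orders on
binary attributes. It has been solved for at most four attributes and for some
special families. We prove that it is NEXP-complete, for weak orders and for
linear orders, even when the family is listed explicitly and contains all
singletons. It follows, without any unproved assumption, that neither
admissibility nor inadmissibility has certificates checkable in polynomial
time. In contrast, when attributes may have arbitrarily many levels, the
characters are exactly the intersection-closed families containing the empty
set and the set of all attributes. No fixed number of levels is enough for this.
We also show that every finite lattice occurs as a character on binary
attributes.
\end{abstract}

\section{Introduction}

Separability, also called preferential independence, is a basic condition in
the analysis of preferences on several attributes. A set of attributes is
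\emph{separable} when its outcomes can be ranked without knowing the outcomes
on the other attributes. The separable sets of a preference order form its
\emph{character}. The role of separability in decision analysis is described in
\citet{KR76}. The consequences of its failure in referendums are described in
\citet{LN00}.

For continuous preferences on products of connected spaces, characters are well
understood. Under essentiality assumptions, \citet{Gor68} showed that the
union, the intersection and the differences of two overlapping separable sets
are separable. On finite sets, \citet{BHK05} showed that characters are still
closed under intersection but need not be closed under the other operations.

This led \citet{HT08} to pose the \emph{admissibility problem}: which families
of sets are characters of preference orders on $n$ binary attributes? They
proved that, among families containing the two trivial sets, closure under
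intersection is sufficient for $n\le 3$, has essentially one exception for
$n=4$, and is insufficient for all larger $n$. Later work has enlarged the
stock of admissible families. \citet{HKL09} combined orders on disjoint sets of
attributes. \citet{BGH19} obtained nested families from Hamiltonian paths in
the hypercube, and stressed that no set-theoretic test of admissibility is
known. \citet{BC21} proved that a family is admissible when any two of its
members are nested or disjoint. They also announced a construction for families
closed under union and intersection \citep{BC20}.

The aim of this paper is to deal with arbitrary families. We show that the
admissibility problem is complete for nondeterministic exponential time (NEXP).
Hence the efficient test that these works leave wanting does not exist. To our
knowledge, no hardness result for this problem was known. Hardness is known for
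other existence problems about preferences, such as the consistency of CP-nets
\citep{GLTW08} and the lifting of an order on objects to a family of sets
\citep{Mal22}. Those problems require certain alternatives to be ranked above
others. Here the input says only which sets are separable.

Section~\ref{se:def} recalls the definitions and works out an example.
Section~\ref{se:frame} sets up our notation and tools. Section~\ref{se:main}
proves the main theorem. Section~\ref{se:ext} turns to attributes with more
than two levels and to the lattice structure of characters.
Section~\ref{se:disc} concludes.

\section{Characters: definitions and an example}\label{se:def}

\subsection{Separability and admissibility}

Let $N$ be a finite set of attributes and $X=\prod_{i\in N}X_i$ a finite set of
alternatives. The elements of $X_i$ are the \emph{levels} of attribute $i$. Let
$\succsim$ be a weak order on $X$, i.e., a complete and transitive relation,
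with asymmetric part $\succ$. It is a linear order if no two distinct
alternatives are tied.

\begin{definition}
Let $S\subseteq N$. Fixing the levels of the attributes outside $S$ induces a
weak order on $\prod_{i\in S}X_i$, called a \emph{conditional order} on $S$.
The set $S$ is \emph{separable} if all its conditional orders coincide. The
\emph{character} of $\succsim$ is the family of its separable sets. A family
$\C\subseteq 2^N$ is \emph{admissible} if it is the character of a weak order
on $\{0,1\}^N$.
\end{definition}

Some authors require a linear order in the last sentence. Our results hold for
both versions.

We call \emph{closure system} a family of subsets of $N$ that contains
$\varnothing$ and $N$ and is closed under intersection. Every character is a
closure system \citep{BHK05}. Indeed, let $S$ and $T$ be separable and take two
alternatives that agree outside $S\cap T$. Their comparison is unaffected by
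changing their common levels first outside $S$ and then outside $T$.

Until Section~\ref{se:ext}, all attributes are binary. We identify an
alternative with the set of attributes on which it has level $1$. Exchanging
the two levels of an attribute does not change the character.

\subsection{An example of an inadmissible closure system}

\begin{example}\label{ex:triangle}
Let $N=\{p_1,p_2,p_3,u_1,u_2,u_3\}$, with indices taken modulo $3$. Let $\C$
consist of $\varnothing$, $N$, the sets $\{p_i\}$ and the sets
$\{p_i,p_{i+1},u_i\}$. Suppose that $\C$ is the character of $\succsim$.

Since $\{p_i\}$ is separable, we may assume that adding $p_i$ never makes an
alternative worse. The only comparison within $\{p_i,p_{i+1}\}$ that can vary
is then that of $p_i$ with $p_{i+1}$. It does vary, since this pair is not
separable. It depends only on $u_i$, since $\{p_i,p_{i+1},u_i\}$ is separable.
Give each $u_i$ the level that is more favourable to $p_i$. Then $p_1$ is at
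least as good as $p_2$, $p_2$ as $p_3$, and $p_3$ as $p_1$, so all three are
tied. Changing the levels of $u_1,u_2,u_3$ now produces a cycle of strict
preferences, which is impossible.
\end{example}

Three observations on this example guide the proof.
\begin{enumerate}
\item A character can require the comparison of two attributes to be a function
      of a prescribed set of other attributes.
\item The character does not say which function this is. If the prescribed set
      is large, choosing the function means choosing exponentially many bits.
\item Transitivity constrains these functions jointly, and it does so for all
      values of their arguments.
\end{enumerate}

\subsection{Goal of the paper}

We study the decision problem \textsc{Admissibility}. Its input is the set $N$
and the list of all members of a family $\C\subseteq 2^N$. The question is
whether $\C$ is admissible. We will use the three observations to encode in
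this problem the existence of Boolean functions, with prescribed arguments,
satisfying a system of constraints. Some care is needed because $\C$ specifies
the status of \emph{every} subset of $N$. It must have polynomially many
members, and it must be written down without knowing a solution of the system.

\section{Notation and framework}\label{se:frame}

\subsection{Pairs of attributes}

An attribute $p$ is \emph{positive} if $\{p\}$ is separable and adding $p$
never makes an alternative worse. A linear order is \emph{monotone} if all
attributes are positive. For distinct $p,p'$ and
$c\subseteq N\setminus\{p,p'\}$, let $\sigma_c(p,p')$ be $1$, $0$ or $-1$
according as $c\cup\{p\}$ is better than, tied with, or worse than
$c\cup\{p'\}$. We omit $c$ when this sign does not depend on it.

The second part of the next lemma is the analogue of the forcing rule for
transitive orientations of graphs \citep{Gal67}.

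\begin{lemma}\label{lem:pairs}
Let $v,p,p'$ be distinct positive attributes.
\begin{enumerate}
\item The set $\{p,p'\}$ is separable iff $\sigma_c(p,p')$ does not depend
      on $c$.
\item If $\{v,p\}$ and $\{v,p'\}$ are separable and $\{p,p'\}$ is not, then
      $\sigma(v,p)=\sigma(v,p')\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. The comparison of two subsets of $\{p,p'\}$ that differ in one element
does not depend on $c$. The same holds for $\{p,p'\}$ and $\varnothing$, since
$c\cup\{p,p'\}\succsim c\cup\{p\}\succsim c$ and the extremes are tied iff both
steps are ties. Only the comparison of $\{p\}$ with $\{p'\}$ remains.

Part 2. Suppose that $\sigma(v,p)\le 0\le\sigma(v,p')$. For all $c$ disjoint
from $\{v,p,p'\}$,
\begin{gather*}
c\cup\{p\}\succsim c\cup\{v\}\succsim c\cup\{p'\},\\
c\cup\{v,p\}\succsim c\cup\{p,p'\}\succsim c\cup\{v,p'\}.
\end{gather*}
In each line the extremes are tied iff $\sigma(v,p)=\sigma(v,p')=0$. By Part~1,
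$\{p,p'\}$ is separable, a contradiction. By symmetry,
$\sigma(v,p')\le 0\le\sigma(v,p)$ is also impossible. The conclusion follows.
\end{proof}

\subsection{Merging several orders}

It is easier to refute each unwanted separability by an order of its own than
to refute them all at once. The next lemma merges such orders. Merging
counterexamples is familiar from the theory of database dependencies
\citep{Fag82}, and parity is used to destroy separability in \citet{BC21}.

Let $\Or$ be a nonempty set of linear orders on $2^{N_0}$. A set
$T\subseteq N_0$ is \emph{stable} for $\Or$ if it is separable for every member
of $\Or$ and all members induce the same conditional order on $T$.

\begin{lemma}\label{lem:merge}
Let $m\ge1$ and let $\Or$ be a nonempty set of at most $2^m$ monotone linear
orders on $2^{N_0}$. Let $Z$ be a set of $2m+2$ new attributes and
$N=N_0\cup Z$. There is a monotone linear order on $2^N$ whose character is
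\[
\{T\cup\zeta : T\text{ stable for }\Or,\ \zeta\subseteq Z,\ |\zeta|\le1\}
\cup\{N\}.
\]
\end{lemma}

\begin{proof}
Number the elements of $Z$ and split $Z$ into two halves of size $m+1$. We
attach an order ${\succ_\zeta}\in\Or$ to each $\zeta\subseteq Z$. At least
$2^m$ sets $\zeta$ contain the first half but not the second, and we let them
use every member of $\Or$. We do the same with the halves exchanged. All other
sets, including the singletons, receive one fixed order $\succ_*$. Thus, for
each $z\in Z$, every member of $\Or$ is attached to some $\zeta$ containing $z$.

For $A,A'\subseteq N_0$, compare $A\cup\zeta$ with $A'\cup\zeta'$ as follows.
\begin{itemize}
\item[(a)] If $|\zeta|\ne|\zeta'|$, the larger of the two sets wins.
\item[(b)] If $\zeta=\zeta'$, compare $A$ and $A'$ by $\succ_\zeta$.
\item[(c)] If $|\zeta|=|\zeta'|\ge2$ and $\zeta\neq\zeta'$, the set containing
      the smallest element of their symmetric difference wins.
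\item[(d)] If $\zeta=\{z\}$ and $\zeta'=\{z'\}$ with $z\ne z'$, compare $A$ and
      $A'$ by $\succ_*$. When $A=A'$, the larger of $z,z'$ wins if $|A|$ is
      even and the smaller wins if $|A|$ is odd.
\end{itemize}
For each value of $|\zeta|$ the rule is lexicographic, so this is a linear
order. It is monotone by (a) and (b).

Let $T\subseteq N_0$ and $z\in Z$. If $T$ is stable, then $T$ and $T\cup\{z\}$
are separable by (a) and (b). If one of these two sets is separable, then all
conditional orders on $T$ induced by the $\succ_\zeta$ with $z\in\zeta$
coincide, so $T$ is stable.

Finally, take a set containing two elements $z>z'$ of $Z$ and missing some
$i\in N$. We have $\{z\}\succ\{z'\}$ by (d). We have $\{z',i\}\succ\{z,i\}$, by
(c) if $i\in Z$ and by (d) otherwise. Hence this set is not separable.
\end{proof}

\subsection{Guarded systems}

Our starting point is the following result of \citet[Sect.~4]{BFL91}.

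\begin{proposition}\label{prop:BFL}
The following problem, \textsc{Oracle-3-Satisfiability}, is NEXP-complete under
polynomial-time many-one reductions. The input is a Boolean formula
$B(\xi_1,\xi_2,\xi_3,\xi_4,t_1,t_2,t_3)$, where $\xi_1,\xi_2,\xi_3$ are strings
of $s$ variables each, $\xi_4$ is a further string of variables, and
$t_1,t_2,t_3$ are variables. The question is whether there is
$g\colon\{0,1\}^s\to\{0,1\}$ such that
$B(\xi_1,\xi_2,\xi_3,\xi_4,g(\xi_1),g(\xi_2),g(\xi_3))$ is true for all
$\xi_1,\xi_2,\xi_3,\xi_4$.
\end{proposition}

We put this problem in a form suited to our construction.

\begin{definition}
A \emph{guarded system} consists of:
\begin{itemize}
\item a set $U$ of Boolean variables, called \emph{controls}, partitioned into
      five \emph{blocks} $U_1,\dots,U_5$,
\item a set of \emph{unknowns} $y$, each with a \emph{scope} $C_y$ that is a
      nonempty union of some of the blocks $U_1,\dots,U_4$,
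\item a set of \emph{clauses}, each made of a \emph{guard}, which is a nonempty
      conjunction of literals on $U$, and a nonempty list
      $(y_1,\varepsilon_1),\dots,(y_h,\varepsilon_h)$ of distinct unknowns with
      values $\varepsilon_i\in\{0,1\}$.
\end{itemize}
A \emph{state} is a truth assignment to $U$, identified with the set
$x\subseteq U$ of true controls. We require that at most one guard be true in
each state.

Functions $f_y\colon 2^{C_y}\to\{0,1\}$ \emph{violate} a clause in state $x$ if
its guard is true and $f_{y_i}(x\cap C_{y_i})=\varepsilon_i$ for all $i$. They
form a \emph{solution} if they violate no clause in any state. A solution is
\emph{full} if each $f_y$ depends on at least two controls in each block
contained in $C_y$.
\end{definition}

\begin{lemma}\label{lem:guarded}
From an instance $B$ of \textsc{Oracle-3-Satisfiability} one can build in
polynomial time a guarded system that has a full solution if $B$ is a
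yes-instance, and has no solution otherwise.
\end{lemma}

\begin{proof}
Put the variables of $\xi_i$ in $U_i$, for $i=1,\dots,4$. For $i\le3$, make
$t_i$ an unknown with scope $U_i$. Write
\[
B\wedge(\xi_1=\xi_2\Rightarrow t_1=t_2)\wedge(\xi_1=\xi_3\Rightarrow t_1=t_3)
\]
as a circuit with gates of fan-in at most two. Introduce for each gate an
unknown with scope $U_1\cup\dots\cup U_4$. As in \citet{Tse68}, a polynomial
number of disjunctions of literals express that all gates are computed
correctly and that the output is true. Each of them involves an unknown. We
discard tautologies and repeated literals. The unknowns can be chosen so that
all disjunctions hold in all states iff $B$ is a yes-instance, because the two
implications force $t_1,t_2,t_3$ to be given by one function $g$.

The $j$th disjunction fails iff a certain conjunction of literals on the
controls is true and its unknowns take certain values. This gives the $j$th
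clause. We now add controls. For each $j$, put a control $d_j$ in $U_5$ and add
$d_j\wedge\bigwedge_{l\ne j}\neg d_l$ to the $j$th guard. The guards become
mutually exclusive. The solutions are unchanged, since no unknown depends on
$U_5$. Lastly, put two spare controls in each block, enlarging the scopes
accordingly, and add the negations of all spare controls to every guard.

Setting the spare controls to false turns a solution of the final system into a
solution of the previous one. Conversely, a solution of the previous system may
be extended arbitrarily to arguments containing a spare control, since no guard
is true in the corresponding states. Choosing $f_y(\{o\})\neq f_y(\varnothing)$
for every spare control $o\in C_y$ gives a full solution.
\end{proof}

\section{Main results}\label{se:main}

\subsection{Definitions}\label{sse:construction}

Fix a guarded system. We build a graph $\Gamma$ with vertex set $V$, and then a
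family $\C$ whose attributes include the controls and the vertices. Given
functions $f_y$, each state $x$ will orient the edges of $\Gamma$, producing a
digraph $\Gamma(x)$. An arc $p\to p'$ is meant to say that $p$ is better than
$p'$ in state $x$. A violated clause will appear as a directed cycle, a device
used for another problem by \citet{Pap79}.

The graph has four kinds of edges. Table~\ref{ta:edges} gives their
orientations and their \emph{scopes}, i.e., the controls that determine these
orientations.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Edge & Scope & Orientation in state $x$\\
\midrule
fixed arc $p\to p'$ & $\varnothing$ & always $p\to p'$\\
switch $ab$ of a literal $\lambda$ on $u$ & $\{u\}$
   & $a\to b$ iff $\lambda$ is true\\
link from $p$ to $p'$, with control $u$ & $\{u\}$ & $p\to p'$ iff $u\in x$\\
edge $y^0y^1$ of an unknown $y$ & $C_y$
   & $y^\varepsilon\to y^{1-\varepsilon}$ iff $f_y(x\cap C_y)=\varepsilon$\\
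\bottomrule
\end{tabular}
\caption{The edges of $\Gamma$.}\label{ta:edges}
\end{table}

We start with a vertex $r$, an edge $y^0y^1$ for each unknown $y$, and two
vertices $a_\lambda,b_\lambda$ for each literal $\lambda$ on the controls of the
system. The rest of $\Gamma$ is made of contacts and links.

A \emph{contact} $k$ for the literal $\lambda$ consists of four new vertices
$e_k,a_k,b_k,s_k$, the six fixed arcs
\[
e_k\to a_k,\quad a_\lambda\to a_k,\quad r\to a_k,\quad
b_k\to s_k,\quad b_k\to b_\lambda,\quad r\to s_k,
\]
and the four switches $a_kb_k$, $a_kb_\lambda$, $a_\lambda b_k$,
$a_\lambda b_\lambda$ of $\lambda$. The last switch is shared by all contacts
for $\lambda$. We call $e_k$ the \emph{entry} and $s_k$ the \emph{exit} of $k$.

A \emph{wire} from $p$ to $p'$ for a guard
$\lambda_1\wedge\dots\wedge\lambda_l$ consists of new contacts $k_1,\dots,k_l$
for these literals and of links from $p$ to $e_{k_1}$, from $s_{k_i}$ to
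$e_{k_{i+1}}$ for $i<l$, and from $s_{k_l}$ to $p'$. We add the following.
\begin{itemize}
\item For each clause with list $(y_1,\varepsilon_1),\dots,(y_h,\varepsilon_h)$
      and each $i$ modulo $h$, a wire from $y_i^{1-\varepsilon_i}$ to
      $y_{i+1}^{\varepsilon_{i+1}}$ for the guard of the clause.
\item For each control $u$ of the system, a \emph{ring}. It consists of a new
      contact $k$ for $u$, a new contact $l$ for $\neg u$, and links from $s_k$
      to $e_l$ and from $s_l$ to $e_k$.
\end{itemize}
Each link has a new control of its own, which we add to $U_5$. From now on, $U$
includes these controls. They occur in no guard and in no $C_y$, and no
literals, contacts or rings are created for them. Every entry and every exit
lies on exactly one link.

Let $\D$ be the family of sets $S\subseteq U$ such that, for each $i$,
$S\cap U_i$ is empty, a singleton, or $U_i$. The scope of every edge belongs to
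$\D$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

\begin{definition}\label{def:family}
Let $\C_0$ be the family of sets $S\cup W$ such that $S\in\D$, $W$ is a clique
of $\Gamma$, and $S$ contains the scope of every edge within $W$. Let
$m=|U|+|V|^2$, let $Z$ be a set of $2m+2$ new attributes, and let
$N=U\cup V\cup Z$. The \emph{family of the system} is
\[
\C=\{T\cup\zeta: T\in\C_0,\ \zeta\subseteq Z,\ |\zeta|\le 1\}\cup\{N\}.
\]
\end{definition}

This family is a closure system containing all singletons. It can be listed in
polynomial time. Indeed, $|\D|\le(|U|+2)^5$, and a clique has at most one vertex
of each of the nine types $r,y^0,y^1,a_\lambda,b_\lambda,e_k,a_k,b_k,s_k$. The
family does not depend on the functions $f_y$.

\subsection{From a preference order to a solution}

\begin{lemma}\label{lem:sound}
If $\C$ is the character of a weak order on $2^N$, the system has a solution.
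\end{lemma}

\begin{proof}
All singletons are separable. Exchanging levels if necessary, we may assume
that all vertices are positive. For each state $x$, define a weak order
$\succsim_x$ on $V$ by letting $p\succsim_x p'$ iff
$x\cup\{p\}\succsim x\cup\{p'\}$.

Let $pp'$ be an edge with scope $C$. Since $C\cup\{p,p'\}\in\C$, the sign
$\sigma_c(p,p')$ depends only on $c\cap C$. A pair of vertices belongs to $\C$
iff it is a fixed arc. With Lemma~\ref{lem:pairs}.1, this gives:
\begin{itemize}
\item[($*$)] The comparison by $\succsim_x$ of the ends of an edge depends only
      on the controls in its scope. For a switch or a link, the two values of
      the control give two different signs.
\end{itemize}
In particular, either end of a switch or link is at least as good as the other
end for some value of the control.

\emph{Fixed arcs.} Their tails are the vertices $r,e_k,b_k,a_\lambda$ and their
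heads are the vertices $a_k,s_k,b_\lambda$. If two fixed arcs share a vertex,
it is therefore the tail of both or the head of both, and their other two ends
do not form a fixed arc. By Lemma~\ref{lem:pairs}.2, the sign
$\sigma(\text{tail},\text{head})$ is nonzero and is the same for both. The
fixed arcs form a connected graph, so this sign is the same for all of them.
The rest of the proof uses only ($*$) and the fact that each $\succsim_x$ is a
weak order. Reversing all the $\succsim_x$ if necessary, we may thus assume
that $p\succ_x p'$ for every fixed arc $p\to p'$ and every $x$.

\emph{Links.} For each link from $p$ to $p'$, fix its control at a value for
which $p\succsim_x p'$. We consider only states with these values.

\emph{Contacts.} Let $\lambda$ be a literal on $u$. Choose a value of $u$ for
which $b_\lambda\succsim_x a_\lambda$. At this value, every contact $k$ for
$\lambda$ satisfies
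\[
b_k\succ_x b_\lambda\succsim_x a_\lambda\succ_x a_k.
\]
Call the other value of $u$ the \emph{active} value of $\lambda$. By ($*$), at
the active value every contact $k$ for $\lambda$ satisfies
$a_k\succsim_x b_k$, and hence $e_k\succ_x s_k$. If $u$ and $\neg u$ had the
same active value, the ring of $u$ would give
$e_k\succ_x s_k\succsim_x e_l\succ_x s_l\succsim_x e_k$. So their active values
differ. Exchanging the two values of $u$ if necessary, which preserves ($*$),
we may assume that a literal is active exactly when it is true. It follows that
$p\succ_x p'$ for every wire from $p$ to $p'$ whose guard is true in state $x$.

\emph{Unknowns.} Let $f_y(x\cap C_y)$ be $0$ if $y^0\succsim_x y^1$ and $1$
otherwise. This is well defined by ($*$), and the value $\varepsilon$ implies
$y^\varepsilon\succsim_x y^{1-\varepsilon}$. Whether a clause is violated does
not depend on the controls of the links. A violated clause would therefore
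give, in some state $x$,
\[
y_1^{\varepsilon_1}\succsim_x y_1^{1-\varepsilon_1}\succ_x y_2^{\varepsilon_2}
\succsim_x\cdots\succsim_x y_h^{1-\varepsilon_h}\succ_x y_1^{\varepsilon_1}.
\]
This is impossible, so the $f_y$ form a solution.
\end{proof}

\subsection{From a solution to a preference order}

We need two properties of the digraphs $\Gamma(x)$. The first will make the
sets of $\C$ separable. The second will ensure that no other set is.

\begin{lemma}\label{lem:graph}
Suppose that the $f_y$ form a solution.
\begin{enumerate}
\item For every state $x$, the digraph $\Gamma(x)$ is acyclic.
\item If $p,p'$ are distinct and not adjacent in $\Gamma$, there is a state $x$
      such that $\Gamma(x)$ has no directed path from either one to the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. The vertex $r$ is a source. If $\lambda$ is true, $a_\lambda$ is a
source and $b_\lambda$ is a sink. If $\lambda$ is false, the vertices $b_k$ of
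its contacts are sources. Only they have arcs to $b_\lambda$, and only they and
$b_\lambda$ have arcs to $a_\lambda$. Hence no directed cycle contains $r$,
$a_\lambda$ or $b_\lambda$.

Delete these vertices. Each ring becomes an isolated cycle and each wire
becomes a path whose inner vertices have degree two. A directed cycle using an
edge of a ring or wire traverses all of it. Because of the fixed arcs, it goes
from entry to exit in each contact, so all the corresponding literals are true.
This is impossible in a ring. The edges $y^0y^1$ are pairwise disjoint, so a
directed cycle uses at least one wire. All the wires it uses belong to the
unique clause whose guard is true. Since the unknowns of this clause are
distinct, its wires and their edges $y_i^0y_i^1$ form a single cycle of
$\Gamma$. The directed cycle must be this one, and it contains the arcs
$y_i^{\varepsilon_i}\to y_i^{1-\varepsilon_i}$ for all $i$. The clause is then
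violated, a contradiction.

Part 2. Let $M_\lambda$ consist of $a_\lambda$, $b_\lambda$ and the vertices of
all contacts for $\lambda$. These sets are pairwise disjoint. We first consider
states in which the controls of all links are false. All entries are then
sources and all exits are sinks. A directed path of length at least two is
thus of one of two types.
\begin{itemize}
\item[(I)] It lies in some $M_\lambda\cup\{r\}$, and its inner vertices are
      among $a_\lambda$, $b_\lambda$ and the $a_k,b_k$.
\item[(II)] Its inner vertices lie in some $\{y^0,y^1\}$.
\end{itemize}

Consider a path of type (I). If $\lambda$ is true, there is a contact $k$ such
that the path starts in $\{r,a_\lambda,e_k,a_k\}$ and ends in
$\{b_\lambda,b_k,s_k\}$. If $\lambda$ is false, it starts at $b_\lambda$ or at
some $b_k$, and it ends at $a_\lambda$ or at some $a_l$. In that case its ends
are adjacent, unless they are $b_k$ and $a_l$ with $k\neq l$.

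The pair $\{p,p'\}$ lies in $M_\lambda\cup\{r\}$ for at most one $\lambda$. If
there is such a $\lambda$, make it true when $\{p,p'\}=\{b_k,a_l\}$ with
$k\ne l$, and false otherwise. We obtain a state $x$ in which no path of type
(I) joins $p$ and $p'$.

If no path of type (II) joins them, we are done. Otherwise, let $P$ be such a
path. Its ends are not adjacent, so one of them, say $p$, is an entry or an
exit. The edge of $P$ at $p$ is the link of $p$. It joins $p$ to an inner
vertex $v$ of $P$. Let $x'$ be obtained from $x$ by making the control of this
link true. This reverses the link and no other edge.

Suppose that $p=e_k$. Then $P$ goes from $p$ through $v$ to $p'$, and its part
from $v$ to $p'$ survives in $\Gamma(x')$. The only arc of $\Gamma(x')$ entering
$p$ comes from $v$. A path from $p'$ to $p$ would therefore create a directed
cycle through $v$ and $p'$, contrary to Part~1. A path from $p$ to $p'$ would
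start with $e_k\to a_k$ and avoid the reversed link. It would be a path of type
(I) in $\Gamma(x)$, and there is none.

Suppose that $p=s_k$. Then $P$ goes from $p'$ through $v$ to $p$, and the only
arc of $\Gamma(x')$ leaving $p$ goes to $v$. A path from $p$ to $p'$ would again
create a cycle. A path from $p'$ to $p$ cannot end with $r\to s_k$, since $r$ is
a source and $p'$ is not adjacent to $p$. It would end with $b_k\to s_k$ and be
a path of type (I) in $\Gamma(x)$. In both cases $x'$ is the required state.
\end{proof}

\begin{lemma}\label{lem:complete}
If the system has a full solution, $\C$ is the character of a monotone linear
order on $2^N$.
\end{lemma}

\begin{proof}
We first order the states. Number the controls of a block $U_i$. Rank the
subsets $A$ of $U_i$ by cardinality, larger sets being better, and break ties
by $(-1)^{|A|}\sum_{j\in A}2^j$. This linear order is monotone. A set containing
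two controls $j,j'$ and missing a control $l\in U_i$ is not separable, because
adding $l$ reverses the comparison of $\{j\}$ and $\{j'\}$. Now compare two
states in the first block in which they differ. A set is separable for this
order iff its intersection with each block is separable for the order of that
block. We have thus a monotone linear order on $2^U$ with character $\D$.

By Lemma~\ref{lem:graph}.1, each $\Gamma(x)$ has a topological ordering, i.e.,
an enumeration of $V$ in which every arc goes forward. A choice of one such
ordering $\tau_x$ for each $x$ defines a monotone linear order on $2^{U\cup V}$,
as follows. Alternatives with different states are compared by their states.
Alternatives with the same state $x$ are compared at the first vertex of
$\tau_x$ on which they differ, and the one containing this vertex wins. Fix one
choice $(\tau_x)$. Let $\Or$ be the set of orders obtained by replacing
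$\tau_x$, for a single $x$, with any topological ordering of $\Gamma(x)$. Then
$|\Or|\le 2^{|U|}\,|V|!\le 2^m$. By Lemma~\ref{lem:merge}, it suffices to show
that the stable sets for $\Or$ are the members of $\C_0$.

Let $S\cup W\in\C_0$ and take two alternatives that agree outside $S\cup W$. If
their states differ, their comparison is determined by their restrictions to
$S$, since $S\in\D$. If they have the same state $x$, it is determined by their
restrictions to $W$ and by the orientation of the clique $W$ in $\Gamma(x)$.
This orientation depends only on $x\cap S$. Hence $S\cup W$ is stable.

Let now $S\subseteq U$ and $W\subseteq V$ with $S\cup W\notin\C_0$. There are
three cases.
\begin{enumerate}
\item If $S\notin\D$, the alternatives containing no vertex already show that
      $S\cup W$ is not separable.
\item Suppose that $W$ contains nonadjacent vertices $p\ne p'$. Take $x$ as in
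      Lemma~\ref{lem:graph}.2. Adding to $\Gamma(x)$ an arc between $p$ and
      $p'$, in either direction, creates no cycle. So some topological ordering
      puts $p$ before $p'$ and another puts $p'$ before $p$. Two members of
      $\Or$ thus disagree on $x\cup\{p\}$ and $x\cup\{p'\}$.
\item Suppose that $S\in\D$ and that an edge $pp'$ within $W$ has a scope not
      contained in $S$. Its orientation then depends on a control outside $S$.
      This is clear for a switch or a link. For an edge $y^0y^1$, some block in
      $C_y$ has at most one element in $S$, while $f_y$ depends on two of its
      elements. Hence two states that agree on $S$ give opposite comparisons of
      $p$ and $p'$.
\end{enumerate}
In each case $S\cup W$ is not stable.
\end{proof}

\subsection{The complexity of admissibility}

The preceding lemmas combine into our main result.

\begin{theorem}\label{th:main}
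\textsc{Admissibility} is NEXP-complete. This remains true if the input is a
closure system containing all singletons, and whether one asks for a weak
order, a linear order, or a monotone linear order.
\end{theorem}

\begin{proof}
One can guess a ranking of the $2^{|N|}$ alternatives and compute its character
in time $2^{O(|N|)}$. So all three versions are in NEXP.

Given an instance $B$ of \textsc{Oracle-3-Satisfiability}, build the guarded
system of Lemma~\ref{lem:guarded} and list its family $\C$. This takes
polynomial time. If $B$ is a yes-instance, $\C$ is the character of a monotone
linear order, by Lemma~\ref{lem:complete}. Otherwise it is not the character of
any weak order, by Lemma~\ref{lem:sound}. Proposition~\ref{prop:BFL} gives the
result.
\end{proof}

\begin{corollary}\label{cor:nogood}
\textsc{Admissibility} belongs neither to NP nor to coNP.
\end{corollary}

\begin{proof}
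The nondeterministic time hierarchy theorem \citep{SFM78} implies that
$\mathrm{NP}\ne\mathrm{NEXP}$. So the problem is not in NP. If it were in coNP,
then $\mathrm{NEXP}\subseteq\mathrm{coNP}\subseteq\mathrm{EXP}$ and these three
classes would be equal. Since EXP is closed under complement, they would also
equal NP.
\end{proof}

\begin{remark}
Corollary~\ref{cor:nogood} rules out any characterization by conditions that
can be checked in time polynomial in the size of $\C$. This covers every finite
list of first-order conditions on the attributes and the members of $\C$, such
as closure under given set operations. It also rules out a characterization by
obstructions, even infinitely many, whose presence has a proof checkable in
polynomial time.
\end{remark}

\section{Remarks and extensions}\label{se:ext}

\subsection{Attributes with arbitrarily many levels}

In Example~\ref{ex:triangle}, the attribute $p_i$ has only one pair of levels,
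which must serve in both of its comparisons. With more levels, each
nonseparable set can be given levels of its own and all obstructions disappear.
The proof breaks the ties of an additive order, as in \citet{KPS59}.

\begin{proposition}\label{prop:many}
A family $\C\subseteq2^N$ is the character of a linear order on some finite
product $\prod_{i\in N}X_i$ iff it is a closure system.
\end{proposition}

\begin{proof}
Necessity was recalled in Section~\ref{se:def}. Let $\C$ be a closure system.
For each subset $D\notin\C$, the smallest member of $\C$ containing $D$ is
larger than $D$. Choose an attribute $i(D)\notin D$ in it. Let $X_j$ consist of
at least two \emph{plain} levels, one of which is denoted by $\circ$, and of two
levels $(D,0)$ and $(D,1)$ for each $D\notin\C$ containing $j$.

Choose real weights $w_j(\ell)$, for $\ell\in X_j$, whose only linear relations
over $\mathbb{Q}$ are the combinations of
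\[
\sum_{j\in D}w_j(D,0)=\sum_{j\in D}w_j(D,1)\qquad(D\notin\C).
\]
These equations involve disjoint sets of weights. It is therefore enough to
solve each for one weight and to take the other weights linearly independent.
Rank the alternatives by $w(x)=\sum_j w_j(x_j)$.

Say that $D$ is \emph{aligned} in $x$ if there is $\varepsilon$ with
$x_j=(D,\varepsilon)$ for all $j\in D$. \emph{Flipping} $D$ replaces
$\varepsilon$ with $1-\varepsilon$. The sets aligned in $x$ are pairwise
disjoint. By the choice of weights, $w(x)=w(x')$ iff $x'$ is obtained from $x$
by flipping some aligned sets. Flips change neither the aligned sets nor the
attributes at level $\circ$. We may thus break ties lexicographically. Number
the sets outside $\C$ and look at the first flipped set $D$. Prefer
$\varepsilon=1$ if $x_{i(D)}=\circ$, and $\varepsilon=0$ otherwise. This gives
a linear order.

Let $S\in\C$ and let $x,x'$ agree outside $S$. The difference $w(x)-w(x')$
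depends only on their levels in $S$. If it is zero, every flipped set $D$ is
contained in $S$, so $i(D)\in S$. Hence $S$ is separable. A set $D\notin\C$ is
not separable, since the effect of flipping $D$ depends on the level of $i(D)$.
\end{proof}

\subsection{Attributes with a bounded number of levels}

The number of levels in Proposition~\ref{prop:many} must be allowed to grow.

\begin{proposition}\label{prop:bounded}
For every $q$, there is a closure system that is not the character of any weak
order on a product with at most $q$ levels per attribute.
\end{proposition}

\begin{proof}
Let $t=q^4$. Take attributes $p_i$, $v_j$ and $u_{ij}$, for $1\le i\le t+1$ and
$1\le j\le t^{t+1}+1$. Let $\C$ consist of $\varnothing$, $N$ and all sets
$\{p_i\}$, $\{v_j\}$ and $\{p_i,v_j,u_{ij}\}$. Suppose that this closure system
is the character of such an order.

Number the levels of each $p_i$ and $v_j$ from $1$ upwards, in nondecreasing
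order of preference. If one outcome on $\{p_i,v_j\}$ is coordinatewise at least
another, their comparison is fixed by the orders on the two attributes. Since
$\{p_i,v_j\}$ is not separable, there are thus $\alpha<\alpha'$ and
$\beta<\beta'$ such that the comparison of $(\alpha',\beta)$ with
$(\alpha,\beta')$ varies. It depends only on $u_{ij}$. Colour $(i,j)$ with one
such quadruple. There are at most $t$ colours, so two columns $j$ are coloured
identically, and two rows $i$ have the same colour in these columns. Say that
all $(i,j)$ with $i,j\in\{1,2\}$ have the colour
$(\alpha,\alpha',\beta,\beta')$.

Put $p_1,p_2$ at level $\alpha$ and $v_1,v_2$ at level $\beta$. Let $P_i$ be
obtained by raising $p_i$ to $\alpha'$, and $Q_j$ by raising $v_j$ to $\beta'$.
The four comparisons along the cycle $P_1,Q_1,P_2,Q_2,P_1$ are nonconstant
functions of four different attributes $u_{ij}$. Choose their levels to
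maximize the four signs. These signs are then nonnegative, hence zero by
transitivity. Choosing the levels to minimize the signs gives a cycle of strict
preferences, a contradiction.
\end{proof}

\subsection{The lattice of separable sets}

A character, ordered by inclusion, is a lattice. The families of \citet{BGH19}
and \citet{BC21} are singled out by the shape of this lattice. No shape is
excluded.

\begin{proposition}\label{prop:lattice}
Every finite lattice with at least two elements is isomorphic to the character
of a linear order on binary attributes.
\end{proposition}

\begin{proof}
Let $N$ be the lattice without its least element. The sets
$\{j\in N: j\le\ell\}$, for $\ell$ in the lattice, form a closure system $\C$
isomorphic to it. Apply the construction of Proposition~\ref{prop:many}, with
enough plain levels that each $X_j$ has $2^k$ levels, at least half of them
plain. The weights of plain levels occur in no equation. We may thus give
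$2^{k-1}$ plain levels of $X_j$ larger weights than all its other levels.

Replace attribute $j$ with a group of $k$ binary attributes. Code these
$2^{k-1}$ levels by the even subsets of the group and the other levels by its
odd subsets. A union of groups is separable iff the corresponding subset of $N$
is in $\C$. Any other set contains an attribute $p$ and misses an attribute
$p'$ of the same group. It is not separable, since $\varnothing\succ\{p\}$ and
$\{p,p'\}\succ\{p'\}$.
\end{proof}

\section{Discussion}\label{se:disc}

\subsection{Summary}

On finite products, closure under intersection is the only general law of
separability (Proposition~\ref{prop:many}). Further laws appear as soon as the
number of levels is bounded (Proposition~\ref{prop:bounded}). With two levels,
they exclude no lattice (Proposition~\ref{prop:lattice}), yet they can express
every problem in NEXP (Theorem~\ref{th:main}). This settles the search for an
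efficiently checkable description of admissible families in the negative.

The result also bears on the generation of preferences with a prescribed
pattern of interdependence, for instance in simulations of referendums. No
procedure running in polynomial time can even tell which requests can be met.
One must restrict the families considered, as earlier work has done, or allow
more levels.

\subsection{Future research}

Three groups of questions remain open.

\emph{Questions about the number of levels.} Is the problem NEXP-complete for
every fixed number $q\ge3$ of levels? How many levels are needed to realize all
closure systems on $n$ attributes? The proof of Proposition~\ref{prop:many}
uses at most $2^n+2$.

\emph{Questions about the form of the input.} Our reduction uses few separable
sets, some of them large. What is the complexity when all members of $\C$ other
than $N$ have bounded size? If $\C$ is given as a table of $2^n$ bits, the
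problem is in NP. Is it then NP-complete?

\emph{Combinatorial questions.} What proportion of the closure systems on $n$
attributes is admissible, as $n$ grows?

\end{document}
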